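\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\def\D{{\mathcal D}}
\def\C{{\mathcal C}}
\def\E{{\mathcal E}}
\def\M{{\mathcal M}}
\def\J{{\mathcal J}}
\def\Lie{{\mathcal L}}
\def\R{{\mathbb R}}
\parskip=\medskipamount

\begin{document}

\title{Geodesic extensions of nonholonomic systems by arbitrary Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a purely kinetic nonholonomic system, we study the Riemannian metrics that have all nonholonomic trajectories among their geodesics, with or without a reparametrization. The known criteria are partial differential equations, and they assume that the constrained Lagrangian is preserved up to a conformal factor. We drop this assumption and show that, for bracket-generating constraints, the problem is algebraic. On an open dense set, local existence is decided by finitely many derivatives of the system, up to an order that depends only on the dimension $n$. For analytic systems, a finite order suffices at every point. For a single constraint and no reparametrization, we find the optimal bound $n(n+1)/2$ for the number of independent solutions. For every distribution of rank $2\le m<n$, we prove that a generic kinetic energy has no extension on any open set. We end with some examples.
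\end{abstract}

\section{Introduction}

A rolling wheel or a gliding skate is subject to constraints on its velocities that do not come from constraints on its positions. Such a nonholonomic system is described by a Lagrangian $L$ on a manifold $Q$ and by a distribution $\D$ of admissible velocities. Its trajectories solve the Lagrange-d'Alembert equations (see e.g.\ \cite{Bloch}), and in general they are not extremals of $L$. One form of the Hamiltonization problem asks whether they are extremals of some other Lagrangian \cite{BFM,marta}.

When $L$ is the kinetic energy of a Riemannian metric $g$, it is natural to ask for a second metric $\hat g$ whose geodesics include the nonholonomic trajectories. This question was posed by Anahory Simoes, Marrero and Mart\'in de Diego \cite{Simoes} as the kinetic Lagrangianization problem. Belrhazi and Mestdag \cite{BM1} call $\hat g$ a geodesic extension. Under the assumption that $\hat g=g$ on $\D\times\D$, they show that its existence is equivalent to the solvability of an algebraic condition $(A)$ together with a PDE condition $(B)$. If the trajectories may be reparametrized, one speaks of a projective geodesic extension. These were constructed in \cite{recent} for $\phi$-simple Chaplygin systems. In \cite{BM2}, the conditions of \cite{BM1} were generalized to all projective extensions for which $\hat g$ is conformal to $g$ on $\D\times\D$.

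These results leave three questions open. What happens when nothing is assumed about $\hat g$? Can one decide whether the PDE conditions have a solution? And does a typical system have an extension? The goal of this paper is to answer them.

After the preliminaries of Section~\ref{sec2}, we write down in Section~\ref{sec3} the equations for an arbitrary extension. This step is elementary. For geodesic extensions the equations are linear, and in both problems they lead to a 2-form that is invariant under the nonholonomic flow. Such 2-forms are a classical tool in the inverse problem of the calculus of variations \cite{CPT}; for constrained versions, see \cite{marta,PMM}.

In Sections~\ref{sec4} to \ref{sec6} we assume that $\D$ is bracket generating. Section~\ref{sec4} uses the 2-form to carry jets of a solution along broken trajectories. We obtain in Proposition~\ref{prop:jet} that the relevant part of $\hat g$ is determined by a finite jet at one point. The argument is in the spirit of the iteration along Segre sets in CR geometry \cite{BER}.

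Section~\ref{sec5} contains the main result. Proposition~\ref{prop:smooth} states that, at the points of an open dense set, a local extension exists if and only if a finite algebraic system has a positive solution. The order of this system depends only on $\dim Q$, and the result holds both with and without reparametrization. In Proposition~\ref{prop:analytic} we show that, for analytic systems, a finite order suffices at every point. Finite-type results are well known for the metrizability of unconstrained connections and projective structures \cite{EV,EM}, and for horizontal metrics in certain parabolic geometries \cite{CSS}. Here, we need no symmetry group and no assumption on the type of the bracket-generating distribution.

In Section~\ref{sec6} we consider a single constraint, a case in which the extensions of \cite{BM1} exist only when $g$ is already one. We prove that the linear equations have at most $n(n+1)/2$ independent solutions, and that this is optimal. With more constraints there is no polynomial bound.

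In Section~\ref{sec7} the distribution is arbitrary, of rank $2\le m<n$. We show in Proposition~\ref{prop:generic} that a generic $g$ has no projective geodesic extension, not even locally. This is comparable to the generic absence of polynomial integrals \cite{KM} and to the generic rigidity of sub-Riemannian metrics \cite{JMZ}.

We illustrate the results with a system that has a geodesic extension, but none of the types considered in \cite{BM1,BM2}. We also prove that the Chaplygin sleigh and the nonholonomic particle have no geodesic extension at all. The paper ends with the questions that remain open.

\section{Purely kinetic nonholonomic systems}\label{sec2}

Throughout, $Q$ is a connected manifold of dimension $n$, $\D$ is a distribution of rank $m$ with $2\le m<n$, and $k=n-m$. The Lagrangian is $L=\frac12 g(v,v)$, for a Riemannian metric $g$. All objects are $C^\infty$, unless stated otherwise. We write $\C$ for $\D$, regarded as a manifold.

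As in \cite{BM1}, we use local frames $\{X_\alpha\}=\{X_a,X_i\}$ whose first $m$ members span $\D$, with $[X_\alpha,X_\beta]=R^\gamma_{\alpha\beta}X_\gamma$. We do not require them to be orthogonal. The quasi-velocities $v^a$ of $v=v^aX_a$ are fibre coordinates on $\C$, and we let $X_\alpha$ act on functions on $\C$ at fixed $v^a$. The nonholonomic trajectories are the base integral curves of a vector field
\[
\Gamma=v^aX_a+f^a\frac{\partial}{\partial v^a}
\]
on $\C$, whose flow we denote by $\phi_t$.

Let $B$ be a symmetric $(0,2)$-tensor field. If we evaluate the Euler-Lagrange expression of $\frac12B(\dot q,\dot q)$ along the trajectory through $v\in\D$, we obtain a covector $\E B(v,\cdot)$. On a vector field $X$ it is given by
\begin{equation}\label{EL}
\E B(v,X)=\Gamma(B(v,X))-\tfrac12(\Lie_XB)(v,v),
\end{equation}
or, in the frame,
\begin{equation}\label{ELframe}
\E B(v,X_\beta)=\Gamma(B_{a\beta}v^a)+B_{b\gamma}R^\gamma_{\beta a}v^av^b-\tfrac12X_\beta(B_{ab})v^av^b .
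\end{equation}
The Lagrange-d'Alembert principle says that $\E g(v,w)=0$ for $v,w\in\D$. It determines the coefficients of $\Gamma$:
\begin{equation}\label{force}
g_{ac}f^a=\left(\tfrac12X_c(g_{ab})-X_a(g_{bc})-g_{b\gamma}R^\gamma_{ca}\right)v^av^b .
\end{equation}

The trajectories are also the geodesics, with initial velocity in $\D$, of the nonholonomic connection $\nabla^{nh}_XY={\rm pr}(\nabla^g_XY)+\nabla^g_X({\rm pr}^\perp Y)$, see \cite{Lewis}. Here ${\rm pr}$ and ${\rm pr}^\perp$ are the orthogonal projections on $\D$ and on its complement. Let $\nabla$ be the torsion-free connection with the same geodesics as $\nabla^{nh}$. Then $\nabla_XX$ lies in $\D$ for each section $X$ of $\D$, and (\ref{EL}) becomes
\begin{equation}\label{ELcov}
\E B(v,w)=(\nabla_vB)(v,w)-\tfrac12(\nabla_wB)(v,v),\qquad v\in\D,\ w\in TQ.
\end{equation}

We call a section $Y$ of $\D$ \emph{geodesic} if its integral curves are trajectories. Its flow $\psi_t$ then satisfies $\phi_t\circ Y=Y\circ\psi_t$. Every non-zero $v\in\D_q$ extends to a local geodesic section: extend it along a hypersurface transversal to $v$, and follow the trajectories. So, near each point, $\D$ has a frame $\{Y_a\}$ of geodesic sections. It can be chosen analytic if the system is analytic.

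The distribution is \emph{bracket generating} if the iterated brackets of its sections span each $T_qQ$. The \emph{step} at $q$ is the least $s$ such that brackets of length at most $s$ suffice. By the Chow-Rashevskii theorem \cite{Mont}, applied to the frames $\{Y_a\}$, any two points of $Q$ can then be joined by a finite chain of trajectories.

\section{Extensions by arbitrary metrics}\label{sec3}

\begin{defi}[\cite{BM1,BM2}]
A Riemannian metric $\hat g$ is a geodesic extension of $(L,\D)$ if every nonholonomic trajectory is a geodesic of $\hat g$. It is a projective geodesic extension if every trajectory is a geodesic of $\hat g$ after a reparametrization.
\end{defi}

Expression (\ref{ELframe}) does not contain the components $B_{ij}$. We may therefore write $\E p$ for $\E B$, where $p=B|_{\D\times TQ}$. From now on, $p$ denotes a field of bilinear forms on $\D\times TQ$ that are symmetric on $\D\times\D$. We call $p$ \emph{positive} if $p(v,v)>0$ for all non-zero $v\in\D$. We consider two equations, both required for all $v\in\D$ and $w\in TQ$:
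\begin{align*}
(G)\qquad & \E p(v,w)=0,\\
(PG)\qquad & p(v,v)\,\E p(v,w)-p(v,w)\,\E p(v,v)=0.
\end{align*}
Solutions of $(PG)$ are always understood to be positive. Equation $(G)$ is linear, and we denote the vector space of all its solutions on $Q$, positive or not, by $\M$.

\begin{prop}\label{prop:eq}
A Riemannian metric $\hat g$ is a geodesic extension if and only if $p=\hat g|_{\D\times TQ}$ satisfies $(G)$, and it is a projective geodesic extension if and only if $p$ satisfies $(PG)$. Every positive $p$ is the restriction of a Riemannian metric.
\end{prop}

\begin{proof}
Let $\Delta=\nabla^{\hat g}-\nabla$. The Koszul formula and (\ref{ELcov}) give $\hat g(\Delta(v,v),w)=\E p(v,w)$. So $(G)$ says that $\Delta(v,v)=0$ for all $v\in\D$, and $(PG)$ says that $\Delta(v,v)$ is a multiple of $v$. These are the two stated properties.

If $p$ is positive, then $\D^p=\{w\mid p(v,w)=0\mbox{ for all }v\in\D\}$ is a complement of $\D$. Let $\hat g$ be equal to $p$ on $\D$ and to $g$ on $\D^p$, and declare $\D$ and $\D^p$ to be orthogonal.
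\end{proof}

To recover the conditions of \cite{BM1}, take a frame with $g_{ai}=0$, assume that $p_{ab}=g_{ab}$, and put $\theta_i=p_{ai}v^a$ and $\lambda_i=\E g(v,X_i)$. The components of $(G)$ along $X_c$ and $X_i$ are then
\[
(A)\quad \theta_jR^j_{ca}v^a=0,\qquad\qquad (B)\quad \Gamma(\theta_i)+\theta_jR^j_{ia}v^a+\lambda_i=0 .
\]

Let $\{X^\beta\}$ be the dual frame. On $\C$ we define the 1-form $\Theta=p_{a\beta}v^aX^\beta$ and the function $H=\frac12p(v,v)$. For positive $p$ we put $F=\sqrt{2H}$. We regard $\E p$ as a semi-basic 1-form on $\C$. The two problems can be treated together if we set, on the complement of the zero section,
\[
\omega=d\Theta,\ \ \nu=1\quad\mbox{for }(G),\qquad\qquad \omega=d(\Theta/F),\ \ \nu=3\quad\mbox{for }(PG).
\]

\begin{lem}\label{lem:form}
We have
\[
\Lie_\Gamma\Theta-dH=\E p,\qquad \Lie_\Gamma(\Theta/F)-dF=F^{-3}\left(F^2\,\E p-\E p(v,v)\,\Theta\right).
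\]
In particular, if $p$ is a solution of $(G)$ or of $(PG)$, the corresponding $\omega$ is invariant under $\phi_t$.
\end{lem}

\begin{proof}
Modulo vertical vector fields, $[\Gamma,\partial/\partial v^a]=-X_a$ and $[\Gamma,X_\beta]=v^aR^\gamma_{a\beta}X_\gamma$. Therefore $\Lie_\Gamma\Theta-dH$ vanishes on $\partial/\partial v^a$, by the symmetry of $p_{ab}$, and its value on $X_\beta$ is (\ref{ELframe}). Since $\Theta(\Gamma)=2H$, evaluation on $\Gamma$ gives
\begin{equation}\label{energy}
\Gamma(H)=\E p(v,v).
\end{equation}
The second identity now follows from the Leibniz rule. Apply $d$ to obtain the last statement.
\end{proof}

\section{Propagation along the trajectories}\label{sec4}

We first show that $p$ can be read off from $\omega$ at a single velocity. Recall that a Nash function is an analytic function with a semialgebraic graph.

\begin{lem}\label{lem:recover}
Let $v$ be the value at $q$ of the first member of a frame. The components of $p(q)$ are fixed functions of the $(\nu-1)$-jet at $v$ of the components of $\omega$. These functions are linear for $(G)$, and Nash on an open semialgebraic set for $(PG)$.
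\end{lem}

\begin{proof}
For $(G)$ we have $\omega(\partial/\partial v^a,X_\beta)=p_{a\beta}$.

For $(PG)$, let $u\in\D_q$ be another member of the frame, and let $w\in T_qQ$. Put $h(s)=p(v+su,v+su)$. The value of $\omega$ at $v+su$, on the vertical lift of $u$ and a lift of $w$, is
\[
b_w(s)=\frac{d}{ds}\,\frac{p(v+su,w)}{\sqrt{h(s)}} .
\]
Let $\delta=p(v,v)p(u,u)-p(u,v)^2>0$ be the determinant of the quadratic polynomial $h$. Then $b_u=(\sqrt h)''=\delta h^{-3/2}$. Hence $b_u^{-2/3}=\delta^{-2/3}h$ is a quadratic polynomial with determinant $\delta^{-1/3}$. Its 2-jet at $s=0$ determines first $\delta$ and then $h$, by algebraic formulas.

Once $h$ is known, $(b_w(0),b_w'(0))$ is a linear function of $(p(v,w),p(u,w))$. We claim that it is invertible. The function $h^{3/2}b_w=p(u,w)h-\frac12p(v+su,w)h'$ is affine in $s$. If $b_w(0)=b_w'(0)=0$, it vanishes identically, and $p(v+su,w)$ is a constant multiple of $\sqrt h$. Since $(\sqrt h)''>0$, this multiple is zero. The claim follows, and it remains to let $u$ and $w$ run through the frame.
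\end{proof}

The $(\ell+\nu)$-jet of $p$ at a point determines the $(\ell+\nu-1)$-jet of $\omega$ at each non-zero velocity over that point. By Lemma~\ref{lem:recover}, the latter determines the $\ell$-jet of $p$. If we insert the flow $\phi_t$ between these two steps, Lemma~\ref{lem:form} gives:
\begin{quote}
$(*)$ If two solutions have the same $(\ell+\nu)$-jet at one point of a trajectory, then they have the same $\ell$-jet at all its points.
\end{quote}

\begin{prop}\label{prop:jet}
Let $\D$ be bracket generating. Two solutions of $(G)$ with the same $(k+1)$-jet at one point are equal. Two solutions of $(PG)$ with the same $3(k+1)$-jet at one point are equal. In particular, $\M$ is finite-dimensional.
\end{prop}

\begin{proof}
Let $q$ be the point, and let $S_j$ be the set of points that can be reached from $q$ by a chain of at most $j$ trajectories. The differential at $0$ of the map $\D_q\to Q$ that sends $v$ to the base point of $\phi_1(v)$ is the inclusion. So $S_1$ contains a submanifold of dimension $m$.

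Suppose that $S_j$ contains a submanifold $S$ of dimension $d<n$. Since $\D$ is bracket generating, it is not everywhere tangent to $S$. Take a geodesic section that is not tangent to $S$ at some point, with flow $\psi_t$. Near that point and $t=0$, the map $(t,x)\mapsto\psi_t(x)$ is an immersion of $\R\times S$. So $S_{j+1}$ contains a submanifold of dimension $d+1$. It follows that $S_{k+1}$ has an interior point.

By $(*)$, the two solutions agree on $S_{k+1}$. They therefore have the same infinite jet at some point. By $(*)$ again, this property spreads along chains of trajectories, and thus to all of $Q$.
\end{proof}

\section{An algebraic criterion}\label{sec5}

\begin{defi}
A field $p$ is a solution of order $N$ at $q$, of $(G)$ or of $(PG)$, if the coefficients of the left-hand side of that equation are $O(|x-q|^N)$ as $x\to q$.
\end{defi}

This is a finite system of equations for the $N$-jet $j^Np(q)$, which we call $(G_N)$ or $(PG_N)$. The first is linear and the second is quadratic. Both are obtained from $g$ and $\D$ by differentiation and rational operations only.

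Suppose that $\D$ has step at most $s$ at $q$. Choose a frame $\{Y_a\}$ of geodesic sections, and iterated brackets $Y_{I_1},\dots,Y_{I_n}$ of the $Y_a$, of lengths $\ell_j\le s$, that form a basis at $q$. By taking group commutators (see \cite[Ch.~2]{Mont}) we find maps $\Psi_j(\tau)$ such that, in a chart,
\[
\Psi_j(\tau)(x)=x+\tau^{\ell_j}Y_{I_j}(x)+O(\tau^{\ell_j+1}).
\]
Each $\Psi_j(\tau)$ is a composition of at most $3\cdot2^{s-1}$ flows of the $Y_a$, for times $\pm\tau$. Put
\[
\Phi(t)=\Psi_n(t_n)\circ\dots\circ\Psi_1(t_1)(q),\qquad \kappa=n(s-1),\qquad r=3\nu n2^{s-1}.
\]
Since $\partial\Phi/\partial t_j=\ell_jt_j^{\ell_j-1}(Y_{I_j}(q)+O(|t|))$, the Jacobian determinant of $\Phi$ vanishes at $t=0$ to order exactly $\sum(\ell_j-1)\le\kappa$.

\begin{lem}\label{lem:formal}
\begin{enumerate}
\item[(i)] If a function or formal series $f$ satisfies $f\circ\Phi=O(|t|^{(\kappa+1)\ell+1})$, then $j^\ell f(q)=0$.
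\item[(ii)] There is a smooth map $T(t,\xi)$, defined for $r$-jets $\xi$ at $q$ (positive ones, for $(PG)$) and $t$ near $0$, such that each solution of order $N>r$ at $q$ satisfies
\[
p(\Phi(t))=T(t,j^rp(q))+O(|t|^{N-r}).
\]
For an analytic system, $T$ is analytic in $t$, and its Taylor coefficients at $t=0$ are Nash functions of $\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Cramer's rule, the product of $(\partial_if)\circ\Phi$ with the Jacobian determinant is a combination, with smooth coefficients, of the first derivatives of $f\circ\Phi$. Passing from $f$ to $\partial_if$ therefore lowers the order of vanishing of the composition with $\Phi$ by at most $\kappa+1$. Repeat this at most $\ell$ times.

(ii) Consider one of the flows $\psi_\tau$, of a geodesic section $Y$. From an $(\ell+\nu)$-jet of $p$ at $x$, compute the $(\ell+\nu-1)$-jet of $\omega$ at $Y(x)$. Push it forward by $\phi_\tau$ to $Y(\psi_\tau(x))$, and apply the functions of Lemma~\ref{lem:recover} along the section $Y$. The result is an $\ell$-jet at $\psi_\tau(x)$. For $\tau=0$ it is the truncation of the original jet, so the construction is defined and smooth for small $\tau$. Let $T$ be the composition of these maps over all the flows in $\Phi$. There are at most $r/\nu$ of them, so that an $r$-jet is enough to start with.

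Let $p$ be a solution of order $N$. By Lemma~\ref{lem:form}, $\Lie_\Gamma\omega$ vanishes to order $N-1$ along $\D_q\setminus\{0\}$. All the base points that occur lie at a distance $O(|t|)$ from $q$. Hence the derivatives of order at most $r-1$ of
\[
\phi_\tau^*\omega-\omega=\int_0^\tau\phi_{\tau'}^*\Lie_\Gamma\omega\,d\tau'
\]
are $O(|t|^{N-r})$ at the velocities that occur. So each step yields the true jet of $p$ up to an error $O(|t|^{N-r})$. Since the steps are smooth, the same holds for their composition.

In the analytic case each step is analytic, and all its partial derivatives at $\tau=0$, $x=q$ are Nash functions of the jet. The last statement follows from the chain rule.
\end{proof}

Put $N_0=r+(\kappa+1)(r+1)+1$. The two parts of the lemma together give:
\begin{quote}
$(**)$ Two solutions of order $N_0$ at $q$ with the same $r$-jet have the same $(r+1)$-jet.
\end{quote}

Besides the basic properties of the dimension of semialgebraic sets, we will use the following results from \cite[Ch.~2, 8 and 9]{BCR}.
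\begin{enumerate}
\item[(S1)] (Tarski-Seidenberg) A projection of a semialgebraic set is semialgebraic.
\item[(S2)] (Cell decomposition and Hardt's theorem) Let $V\subset A\times\R^d$, with $A$ and $V$ semialgebraic. There is a finite partition of $A$ into Nash submanifolds $\Pi$, and of each $V|_\Pi$ into Nash submanifolds $W$, such that $W\to\Pi$ is a surjective submersion. Moreover, there is a homeomorphism of $\Pi\times\R^d$ over $\Pi$ that takes each $W$ to a product.
\item[(S3)] (\L ojasiewicz) If $\delta$ and $e$ are continuous semialgebraic functions on a locally closed semialgebraic set, and $\delta=0$ wherever $e=0$, then $\delta^\theta=ce$ for an integer $\theta>0$ and a continuous function $c$.
\item[(S4)] The ring of Nash functions on an open semialgebraic set is Noetherian.
\end{enumerate}

\begin{prop}\label{prop:smooth}
For each $n$ there is an integer $N(n)$ with the following property. For every purely kinetic system on an $n$-dimensional manifold $Q$, with $\D$ bracket generating, there is an open dense set $Q_0\subset Q$ such that, for all $q\in Q_0$:
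\begin{enumerate}
\item a geodesic extension exists on a neighbourhood of $q$ if and only if the linear system $(G_{N(n)})$ has a positive solution at $q$;
\item a projective geodesic extension exists on a neighbourhood of $q$ if and only if $(PG_{N(n)})$ has a positive solution at $q$.
\end{enumerate}
\end{prop}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop:eq}. For the converse we fix $m$ and one of the two equations; at the end one takes the largest of the finitely many integers so obtained. The step is at most $k+1$ on an open dense set, because where the ranks of the successive bracket distributions are locally constant, they increase strictly until they reach $n$. We work on that set, in a chart, and we define $r$ and $N_0$ with $s=k+1$.

\emph{Step 1: the choice of $N(n)$.} Let $\sigma(x)$ be the list of the components of a frame and of $g$. Let $\J_N$ be the open semialgebraic set of all $N$-jets of such data with step at most $k+1$. Let $J^\ell$ be the space of $\ell$-jets of the components of $p$, and $d=\dim J^{r+1}$. By (\ref{ELframe}) and (\ref{force}), the equations of order $N$ are rational equations on $\J_N\times J^N$. For $N\ge N_0$, the set
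\[
V_N=\{(j^N\sigma,j^{r+1}p)\mid p\mbox{ is a positive solution of order }N\}\subset\J_N\times J^{r+1}
\]
is therefore semialgebraic. Decompose it into pieces $W\to\Pi$ as in (S2).

For each $\Pi$ with $V_N|_\Pi\neq\emptyset$, consider two functions on the set of pairs $(j^N\sigma,j^Np)$ with $j^N\sigma\in\Pi$ and $p$ positive. The first, $\delta$, is the distance from $(j^N\sigma,j^{r+1}p)$ to $V_N|_\Pi$. The second, $e$, is the sum of the squares of the left-hand sides of the equations of order $N$. By (S3) there is an integer $\theta(N)>0$ such that $\delta^{\theta(N)}/e$ is locally bounded where $e\ne0$, for all these $\Pi$. Define
\[
N_{j+1}=N_j+\theta(N_j),\qquad N(n)=N_{d+1}.
\]
None of these choices depends on the given system.

Let $Q_0$ consist of the points near which each of the maps $x\mapsto j^{N_j}\sigma(x)$, $j\le d+1$, takes its values in a single $\Pi$. The preimages of the sets $\Pi$ form a finite partition into locally closed sets, so $Q_0$ is open and dense in the chart. On $Q$, we take the union over an atlas.

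\emph{Step 2: a manifold of jets.} Let $q\in Q_0$, and suppose that there is a positive solution of order $N(n)$ at $q$. Write $V_N(q)$ for the fibre of $V_N$ over $j^N\sigma(q)$. The $d+2$ sets $V_{N_0}(q)\supset\dots\supset V_{N_{d+1}}(q)$ are non-empty and have dimension at most $d$. Two consecutive ones, say $V_N(q)$ and $V_{N'}(q)$ with $N'=N+\theta(N)$, thus have the same dimension $d_0$.

Choose a piece $W'$ of $V_{N'}$ whose fibre $W'(q)$ has dimension $d_0$. By $(**)$, the truncation $V_N(q)\to J^r$ is injective. On each piece it is therefore an immersion outside a set of lower dimension. The frontier of a semialgebraic set also has lower dimension than the set itself. We can thus choose $\xi_0\in W'(q)$ such that:
\begin{itemize}
\item $\xi_0$ lies in a piece $W$ of $V_N$ with $\dim W(q)=d_0$;
\item $\xi_0$ is not in the closure of the fibre of any other piece of $V_N$;
\item the truncation $W(q)\to J^r$ is an immersion at $\xi_0$.
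\end{itemize}
By the triviality in (S2), $V_N|_\Pi$ coincides with $W$ near $(j^N\sigma(q),\xi_0)$. Because $W\to\Pi$ is a submersion,
\[
\Sigma=\{(x,\xi)\mid (j^N\sigma(x),\xi)\in W\}
\]
is, near $(q,\xi_0)$, a smooth manifold of dimension $n+d_0$. The manifold defined in the same way by $W'$ is locally contained in $\Sigma$ and has the same dimension, so the two coincide near $(q,\xi_0)$. After shrinking $\Sigma$, each $(x,\xi)\in\Sigma$ is thus the $(r+1)$-jet of a positive solution $p$ of order $N'$ at $x$.

\emph{Step 3: tangency.} For such a $p$, evaluate $e$ and $\delta$ at $(j^N\sigma(y),j^Np(y))$, for $y$ near $x$. The equations of order $N$ are derivatives of order at most $N-1$ of the original equation. Hence $e=O(|y-x|^{2\theta(N)})$, and so $\delta=O(|y-x|^2)$. The map $y\mapsto(j^N\sigma(y),j^{r+1}p(y))$ is therefore tangent to $W$ at $x$. This means that the graph of $j^{r+1}p$ is tangent to $\Sigma$ at $(x,\xi)$.

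\emph{Step 4: integration.} Restrict to $\Sigma$ the contact forms $d\xi_I-\sum_i\xi_{I+1_i}\,dx^i$, for all multi-indices with $|I|\le r$. Their common kernel contains no non-zero vector tangent to a fibre, because the truncation is an immersion on the fibres near $(q,\xi_0)$. It has therefore dimension at most $n$. By Step 3 it equals the tangent space of the graph of some $j^{r+1}p$, and on such a space the exterior derivatives of the contact forms also vanish. So the kernel is an integrable distribution of rank $n$, transversal to the fibres.

By the Frobenius theorem, it has an integral manifold through $(q,\xi_0)$. This is the graph of $j^{r+1}p$ for a smooth local field $p$. All 1-jets of $p$ are positive solutions of order 1. So $p$ is a positive solution near $q$, and Proposition~\ref{prop:eq} gives the extension.
\end{proof}

By (S1), each of the two criteria is a finite Boolean combination of polynomial equations and inequalities in the derivatives, up to order $N(n)$, of $g$ and of a frame. We will see in Section~\ref{sec7} that, for smooth systems, one cannot in general take $Q_0=Q$. For analytic systems there are no exceptional points, at the price of an order that depends on the system and on the point.

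\begin{prop}\label{prop:analytic}
Let $Q$, $g$ and $\D$ be analytic, with $\D$ bracket generating, and let $q\in Q$. There is an $N$ such that each solution of order $N$ at $q$, of $(G)$ or of $(PG)$, has the same $r$-jet as an analytic solution near $q$. In particular, both equivalences of Proposition~\ref{prop:smooth} hold at $q$ with this $N$, and all smooth solutions are analytic.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:formal}(i), each coefficient of a formal series $f$ at $q$ is a linear function of finitely many coefficients of $f\circ\Phi$. Fix such linear functions, and apply them to the Taylor series of $T(\cdot,\xi)$. This defines a formal field $p_\xi$ whose coefficients are Nash functions of $\xi$. Consider the conditions
\[
j^rp_\xi=\xi,\qquad p_\xi\circ\Phi=T(\cdot,\xi),\qquad p_\xi\mbox{ solves the equation formally}.
\]
They form a countable set of Nash equations for $\xi$. By (S4), finitely many of them imply all the others.

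If $p$ is a solution of order $N$ and $\xi=j^rp(q)$, Lemma~\ref{lem:formal}(ii) shows that $p_\xi$ and $p$ agree up to an order that tends to infinity with $N$, independently of $p$. For large $N$, the jet $\xi$ thus satisfies the finitely many equations, and hence all of them. In particular $p_\xi\circ\Phi$ is convergent.

A theorem of Eakin and Harris \cite{EH} states that a formal series converges if its composition with an analytic map germ converges, provided that the Jacobian determinant of the germ is not identically zero. So $p_\xi$ is an analytic solution. Finally, $r\ge\nu(k+1)$, so by Proposition~\ref{prop:jet} a smooth solution coincides near $q$ with the analytic one that has the same $r$-jet.
\end{proof}

\section{Systems with a single constraint}\label{sec6}

Without constraints, the solutions of $(G)$ are the parallel symmetric tensors, and there are at most $n(n+1)/2$ independent ones. With one constraint $p$ has one component less, but the bound turns out to be the same.

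\begin{prop}\label{prop:one}
If $k=1$ and $\D$ is bracket generating, then $\dim\M\le n(n+1)/2$. Equality occurs for every $n\ge3$. For arbitrary $k$, there is no bound for $\dim\M$ that is polynomial in $n$.
\end{prop}

\begin{proof}
Write locally $\D=\ker\eta$, and take a vector field $Z$ with $\eta(Z)=1$. Below, $u,v,w$ are sections of $\D$. The form $\Omega(u,v)=-\eta(\nabla_uv)$ is skew-symmetric and equal to $-\frac12\eta([u,v])$. We work on a connected open set $U$ where $\Omega$ is nowhere zero. Note that $\nabla_uv=-\Omega(u,v)Z$ modulo $\D$.

Let $B$ be a symmetric tensor that restricts to $p\in\M$. Put $C(X,Y,Y')=(\nabla_XB)(Y,Y')$ and $A(u,v)=C(u,v,Z)$. Polarization of (\ref{ELcov}) gives $C(u,v,X)+C(v,u,X)=C(X,u,v)$. Take $X=w$ and add the same identity with $u$ and $w$ interchanged; then take $X=Z$. We get
\begin{equation}\label{CC}
C(u,v,w)=0,\qquad C(Z,u,v)=A(u,v)+A(v,u).
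\end{equation}
We are free to add $\rho\,\eta\otimes\eta$ to $B$, for a function $\rho$, and this adds $\rho\,\Omega$ to $A$. So there is a unique $B$ for which $A$ is $g$-orthogonal to $\Omega$. It depends linearly on $p$, and we use it from now on.

If we differentiate $C(w,v,v)=0$ along $u$, we find
\[
(\nabla_uC)(w,v,v)=2\Omega(u,w)A(v,v)+2\Omega(u,v)A(w,v).
\]
The Ricci identity, with $R$ the curvature of $\nabla$, then gives
\begin{equation}\label{ricci}
2\Omega(u,w)A(v,v)+\Omega(u,v)A(w,v)-\Omega(w,v)A(u,v)=-p(v,R(u,w)v).
\end{equation}
Suppose that the left-hand side vanishes at a point, for all $u,v,w$. Taking $w=v$ gives $3\Omega(u,v)A(v,v)=0$, so $A(v,v)=0$ for all $v$. What remains is $\Omega(\cdot,v)\wedge A(\cdot,v)=0$ for all $v$. Since $\Omega$ has rank at least two, this forces $A$ to be a multiple of $\Omega$. With our normalization, (\ref{ricci}) therefore expresses $A$ as a linear function of $p$, with smooth coefficients.

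Let us write $\equiv$ for equality modulo linear functions of the undifferentiated components of $B$, with smooth coefficients that do not depend on the solution. By the above and (\ref{CC}), $C(u,v,X)\equiv0$ and $C(X,u,v)\equiv0$ for all $X$. The derivatives along $\D$ of the components of $p$ are thus $\equiv0$, and hence so are those of $A$. From (\ref{CC}) we now get
\[
(\nabla_uC)(Z,v,v)\equiv2\Omega(u,v)C(Z,v,Z),\qquad(\nabla_ZC)(u,v,v)\equiv0.
\]
The Ricci identity gives $\Omega(u,v)C(Z,v,Z)\equiv0$ for all $u,v$, and so $C(Z,v,Z)\equiv0$. Next,
\[
(\nabla_uC)(w,v,Z)\equiv\Omega(u,w)C(Z,v,Z)+\Omega(u,v)C(w,Z,Z),
\]
and the Ricci identity gives $\Omega(u,v)C(w,Z,Z)-\Omega(w,v)C(u,Z,Z)\equiv0$. Since $\Omega$ has rank at least two, $C(u,Z,Z)\equiv0$.

We have shown that $\nabla_uB\equiv0$. So $B$ satisfies a homogeneous linear ODE along each curve in $U$ that is tangent to $\D$. If $B$ vanishes at a point $q\in U$, it vanishes on $U$, and then $p=0$ by Proposition~\ref{prop:jet}. The linear map $p\mapsto B(q)$ is thus injective, which proves the bound.

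For equality, take the Euclidean metric on $\R^n$ and $\eta=dx^n+x^1dx^2-x^2dx^1$. A straight line that is tangent to $\D$ at one point is so everywhere, so these lines are the trajectories. Each constant symmetric $B$ then solves $(G)$. Its restriction is zero only if $B=\rho\,\eta\otimes\eta$, which is impossible for a constant $B\ne0$.

For the last statement, take the Euclidean metric on $\R^m\times\Lambda^2\R^m$, with the constraint $\dot z=x\wedge\dot x$. Here $n=m(m+1)/2$, and the trajectories are $x=x_0+tv$, $z=z_0+t\,x_0\wedge v$. The components of the exterior powers $z^j$ and of $x\wedge z^j$, $j\ge0$, are $2^m$ linearly independent functions that are affine in $t$ along all trajectories; they are known from \cite{LMR}. For $f$ in their span, the Euler-Lagrange expression $\ddot x^1df+\ddot f\,dx^1$ of $\dot x^1\dot f$ vanishes along the trajectories. The corresponding solution of $(G)$ is zero only if $f$ is constant. Hence $\dim\M\ge2^m-1$.
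\end{proof}

\section{Generic systems}\label{sec7}

In this section $\D$ need not be bracket generating; it may even be integrable. We give the set of Riemannian metrics on $Q$ the Whitney $C^\infty$ topology, which makes it a Baire space.

\begin{prop}\label{prop:generic}
Let $\D$ be any distribution of rank $2\le m<n$ on $Q$. There is a residual, and therefore dense, set of metrics $g$ for which $(L,\D)$ has no projective geodesic extension on any non-empty open subset of $Q$.
\end{prop}

\begin{proof}
Put $s=n(n+1)/2$. The idea is that the pairs $(g,p)$ that solve $(PG)$ depend on fewer than $s$ functions of $n$ variables.

\emph{Step 1: the symbol.} Fix a local frame. By (\ref{ELframe}) and (\ref{force}), $(PG)$ is a quasi-linear first-order system for $u=(g,p)$. Its symbol at a covector $\zeta$, applied to a variation $(a,b)$ of $(g,p)$, is $p(v,v)e(v,w)-p(v,w)e(v,v)$. Here
\[
e(v,w)=\zeta(v)b(v,w)-\tfrac12\zeta(w)b(v,v)-p(K(v),w),
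\]
and $K(v)\in\D$ is defined by $g(K(v),w)=\zeta(v)a(v,w)-\frac12\zeta(w)a(v,v)$ for all $w\in\D$. Given a point and a value of $u$ there, choose $\zeta$ such that it vanishes identically neither on $\D$ nor on $\D^p$. Take $w_0\in\D^p$ with $\zeta(w_0)=1$.

Let $(a,b)$ be in the kernel of the symbol, and impose the $m$ extra conditions $b(\cdot,w_0)=0$. For $w\in\D^p$ we have $\zeta(v)b(v,w)=\frac12\zeta(w)b(v,v)$. With $w=w_0$ this gives $b(v,v)=0$, and then $b(v,w)=0$ for all $w\in\D^p$. So $b=0$, and the remaining equations say that $K(v)$ is a multiple of $v$. That is,
\[
\zeta(v)a(v,w)=\tfrac12\zeta(w)a(v,v)\qquad\mbox{for all $g$-orthogonal }v,w\in\D .
\]
Let $z\in\D$ be $g$-dual to $\zeta|_\D$, and let $y\in\D\cap\ker\zeta$. The choices $(v,w)=(y,z)$ and $(z,y)$ show that $a=c\,\zeta\otimes\zeta$ on $\D$. The choice $(z+y,z-y)$, with $|y|=|z|$, gives $c=0$. So $a$ vanishes on $\D\times\D$. The kernel of the symbol thus has dimension at most
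\[
m+s-\tfrac12m(m+1)\le s-1 .
\]

\emph{Step 2: counting jets.} Choose coordinates with $dx^1=\zeta$ at the point. By Step 1, we can split $u=(u',u'')$, with $s-1$ components in $u''$, and solve some of the equations for $\partial_1u'$. This is valid for $(x,u)$ near the given point and value. By differentiation, and by induction on the number of $x^1$-derivatives, the $N$-jet of a solution is a smooth function of $x$, of $j^Nu''$, and of the derivatives of $u'$ up to order $N$ in $x^2,\dots,x^n$. The number of these parameters is
\[
d_N=(s-1)\binom{N+n}{n}+O(N^{n-1}).
\]
Fix $N$ such that $d_N<s\binom{N+n}{n}$. Countably many of the above neighbourhoods cover all values of $(x,u)$. So the $N$-jets of the metrics that admit a local projective extension lie in a countable union of compact sets $\chi(A)$. Each $\chi$ is a smooth map from an open subset of $\R^{d_N}$ to the $N$-jets over one chart, and $A$ is compact.

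\emph{Step 3: avoiding these jets.} The metrics whose $N$-jets avoid $\chi(A)$ form an open set. To see that it is dense, replace $g$ by $g+\varrho\pi$. Here $\varrho$ is a cut-off function in the chart that equals 1 near the base points of $\chi(A)$, and $\pi$ is a symmetric tensor whose components are polynomials of degree at most $N$. The $N$-jet of $g+\varrho\pi$ equals $\chi(\lambda)$, with $\lambda\in A$, for exactly one $\pi$, and this $\pi$ depends smoothly on $\lambda$. The space of all $\pi$ has dimension $s\binom{N+n}{n}>d_N$. The bad $\pi$ thus form a set of measure zero, and there are arbitrarily small good ones. The intersection of these countably many open dense sets is the required residual set.
\end{proof}

The range of $m$ cannot be enlarged. For $m=n$ the metric $g$ is its own extension. For $m=1$, the Euclidean metric in flow-box coordinates for a unit section of $\D$ is a local extension.

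The proposition also shows that the exceptional set in Proposition~\ref{prop:smooth} is needed. Start from a system that has an extension, and take disjoint balls that shrink to a point $q$. Perturb $g$ in each ball so that there is no extension on a smaller concentric ball. If the perturbations decrease fast enough, the new metric is smooth and has the same Taylor series at $q$ as the old one. Yet it has no extension on any neighbourhood of $q$.

\section{Examples}

\subsection{A system without conformal extensions}

On $\R^4$, with coordinates $(x,y,s,z)$, put
\[
\eta=dz-e^xdy,\qquad \mu=x\,dy-y\,dx+2e^{-x}\eta,\qquad g=dx^2+dy^2+ds^2+\eta^2+\mu^2,
\]
and let $\D=\ker\eta$. Note that $d\mu=-2e^{-x}dx\wedge\eta$. Consider the curves tangent to $\D$ along which $x$, $y$ and $s$ are affine in $t$. Along them $\mu(\dot q)=x\dot y-y\dot x$ is constant, and the Euler-Lagrange expression of $L$ is
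\[
\mu(\dot q)\,i_{\dot q}d\mu=-2e^{-x}\dot x\,(x\dot y-y\dot x)\,\eta .
\]
This annihilates $\D$, so these curves are the nonholonomic trajectories, and the expression is $\E g$. It follows in the same way that $dx^2+dy^2+ds^2+\eta^2$ is a geodesic extension.

Suppose now that, on a connected open set, a projective extension is conformal to $g$ on $\D\times\D$. Then $p$ is the restriction of $e^{2f}(g+\beta\otimes\eta+\eta\otimes\beta)$, for a function $f$ and a 1-form $\beta$. For $g$-orthogonal $v,w\in\D$, equation $(PG)$ reads
\[
\beta(v)\,d\eta(v,w)=df(w)\,g(v,v).
\]
Since $m=3$, there are two independent vectors $v$ in $\D\cap\ker\beta$. Their orthogonal complements span $\D$, so $df|_\D=0$, and $f$ is constant. Then $\beta(v)\,d\eta(v,w)=0$ for all $v,w\in\D$, and so $\beta|_\D=0$. Thus $p$ is a constant multiple of the restriction of $g$, and $(PG)$ reduces to $\E g=0$, which is false. The conditions of \cite{BM1} and \cite{BM2} therefore have no solution for this system.

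\subsection{The Chaplygin sleigh}

Let $(x,y)$ be the contact point and $\theta$ the direction of the blade. The distribution is spanned by $X_1=\cos\theta\,\partial_x+\sin\theta\,\partial_y$ and $X_2=\partial_\theta$. Choose units in which the mass and the moment of inertia about the contact point equal 1. If the centre of mass lies on the axis of the blade, at a distance $a>0$ from the contact point, then $a<1$ and the equations of motion are \cite{Bloch}
\[
\dot v_1=av_2^2,\qquad \dot v_2=-av_1v_2,\qquad \dot\theta=v_2 .
\]
We show that $\M=0$ on every coordinate box, so that there is no geodesic extension on any open set.

By Proposition~\ref{prop:jet}, $\M$ is a finite-dimensional representation of the solvable Lie algebra $\mathfrak{se}(2)$. By Lie's theorem, the translations act on it by commuting nilpotent operators. If $\M\neq0$, it thus contains a non-zero $p$ that does not depend on $x$ and $y$. By (\ref{EL}) and (\ref{energy}), the functions $p_x=p(v,\partial_x)$, $p_y=p(v,\partial_y)$ and $H$ are then first integrals.

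The complex function $I=(v_1+iv_2)e^{ia\theta}$ is a first integral, and in the variables $(\theta,I)$ the vector field $\Gamma$ acts as $v_2\partial_\theta$. Hence
\[
H=\tfrac12c_0|I|^2+\tfrac12{\rm Re}(c_1I^2),\qquad p_x+ip_y=c_2I+c_3\bar I,
\]
with constant coefficients. The symmetry of $p$ on $\D\times\D$ gives $p_x\cos\theta+p_y\sin\theta=\partial H/\partial v_1$, or
\[
c_2e^{i(a-1)\theta}+\bar c_3e^{i(a+1)\theta}=c_0+c_1e^{2ia\theta}.
\]
For $0<a<1$ the four frequencies are distinct, so all the constants vanish. Since also $p(v,\partial_\theta)=\partial H/\partial v_2=0$, we find $p=0$, a contradiction.

\subsection{The nonholonomic particle}

Let $L=\frac12(\dot x^2+\dot y^2+\dot z^2)$, with the constraint $\dot z=y\dot x$. This system has a projective extension \cite{recent}, but no geodesic extension that preserves the constrained Lagrangian \cite{BM1}. We show that $\M=\R\,dy^2$ on every coordinate box. As $dy^2$ is not positive, there is no geodesic extension of any kind.

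The equations of motion say that $\dot y$ and $c=\sqrt{1+y^2}\,\dot x$ are constant. They are invariant under $\partial_x$, $\partial_z$ and $x\partial_x+z\partial_z$, so the first two act nilpotently on $\M$. It is therefore enough to consider solutions $p=(c_1x+c_2z)dy^2+p_0$, where $p_0$ depends only on $y$, and to show that they lie in $\R\,dy^2$. Integration of (\ref{EL}) for $X=\partial_x,\partial_z$, and of $\Gamma(H)=0$, gives
\begin{gather*}
p_x=\tfrac12c_1y\dot y+l_1,\qquad p_z=\tfrac12c_2y\dot y+l_2,\\
H=\tfrac12(c_1x+c_2z)\dot y^2-\tfrac12c\dot y\left(c_1\,{\rm arsinh}\,y+c_2\sqrt{1+y^2}\right)+H_0 .
\end{gather*}
Here $l_1,l_2$ are linear and $H_0$ is quadratic in $(c,\dot y)$, with constant coefficients. The symmetry of $p$ gives $p_x+yp_z=\sqrt{1+y^2}\,\partial H/\partial c$. The functions $1$, $y$, $y^2$, $\sqrt{1+y^2}$ and $\sqrt{1+y^2}\,{\rm arsinh}\,y$ are linearly independent on each interval. Comparing their coefficients, we get $c_1=c_2=0$, $l_1=l_2=0$ and $\partial H_0/\partial c=0$. So $p$ is a constant multiple of $dy^2$.

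\section{Discussion and outlook}

For bracket-generating constraints, we have reduced the local existence of a geodesic or projective geodesic extension to a finite algebraic problem, without any assumption on the new metric. For all constraints of rank $2\le m<n$, we have shown that existence is exceptional.

Some questions remain. First, Propositions~\ref{prop:eq} and \ref{prop:generic} hold for all these distributions, but the algebraic criterion needs $\D$ to be bracket generating. If some of the constraints are holonomic, as for the two-wheeled carriage of \cite{BM1}, our results apply on each leaf of those constraints and give necessary conditions. We do not know whether a finite criterion also governs the equations transversal to the leaves, for smooth systems.

Second, the criterion is local. A global geodesic extension corresponds to an element of the finite-dimensional space $\M$ that is positive at all points, and we have not given a finite test for that.

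Third, the integer $N(n)$ that comes out of the proof is far too large for computations. In practice one may use symmetries, as in the examples, or the linear ODE in the proof of Proposition~\ref{prop:one}. It would be interesting to know the best order, and also the optimal bound for $\dim\M$ when there are two or more constraints.

\begin{thebibliography}{99}

\bibitem{Simoes} A.\ Anahory Simoes, J.C.\ Marrero and D.\ Mart\'in de Diego, Radial kinetic nonholonomic trajectories are Riemannian geodesics!, arXiv:2010.12444.

\bibitem{recent} A.\ Anahory Simoes, J.C.\ Marrero and D.\ Mart\'in de Diego, Mechanical Hamiltonization of unreduced $\phi$-simple Chaplygin systems, arXiv:2409.18648.

\bibitem{BER} M.S.\ Baouendi, P.\ Ebenfelt and L.P.\ Rothschild, \emph{Real Submanifolds in Complex Space and Their Mappings}, Princeton University Press, 1999.

\bibitem{marta} M.\ Barbero-Li\~n\'an, M.\ Farr\'e Puiggal\'i and D.\ Mart\'in de Diego, Isotropic submanifolds and the inverse problem for mechanical constrained systems, J.\ Phys.\ A 48 (2015) 045210.

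\bibitem{BM1} M.\ Belrhazi and T.\ Mestdag, Geodesic extensions of mechanical systems with nonholonomic constraints, arXiv:2404.11997.

\bibitem{BM2} M.\ Belrhazi and T.\ Mestdag, Projective geodesic extensions by conformal modifications in nonholonomic mechanics, arXiv:2509.15863.

\bibitem{Bloch} A.M.\ Bloch, \emph{Nonholonomic Mechanics and Control}, 2nd ed., Springer, 2015.

\bibitem{BFM} A.M.\ Bloch, O.E.\ Fernandez and T.\ Mestdag, Hamiltonization of nonholonomic systems and the inverse problem of the calculus of variations, Rep.\ Math.\ Phys.\ 63 (2009) 225--249.

\bibitem{BCR} J.\ Bochnak, M.\ Coste and M.-F.\ Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CSS} D.M.J.\ Calderbank, J.\ Slov\'ak and V.\ Sou\v cek, Subriemannian metrics and the metrizability of parabolic geometries, arXiv:1803.10482.

\bibitem{CPT} M.\ Crampin, G.E.\ Prince and G.\ Thompson, A geometrical version of the Helmholtz conditions in time-dependent Lagrangian dynamics, J.\ Phys.\ A 17 (1984) 1437--1447.

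\bibitem{EH} P.M.\ Eakin and G.A.\ Harris, When $\Phi(f)$ convergent implies $f$ is convergent, Math.\ Ann.\ 229 (1977) 201--210.

\bibitem{EM} M.\ Eastwood and V.\ Matveev, Metric connections in projective differential geometry, in: \emph{Symmetries and Overdetermined Systems of Partial Differential Equations}, Springer, 2008, 339--350.

\bibitem{EV} L.P.\ Eisenhart and O.\ Veblen, The Riemann geometry and its generalization, Proc.\ Natl.\ Acad.\ Sci.\ USA 8 (1922) 19--23.

\bibitem{JMZ} F.\ Jean, S.\ Maslovskaya and I.\ Zelenko, On projective and affine equivalence of sub-Riemannian metrics, arXiv:1801.04257.

\bibitem{KM} B.\ Kruglikov and V.S.\ Matveev, The geodesic flow of a generic metric does not admit nontrivial integrals polynomial in momenta, Nonlinearity 29 (2016) 1755--1768.

\bibitem{LMR} E.\ Le Donne, D.\ Morbidelli and S.\ Rigot, Horizontally affine functions on step-two Carnot algebras, J.\ Geom.\ Anal.\ 33 (2023).

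\bibitem{Lewis} A.D.\ Lewis, Affine connections and distributions with applications to nonholonomic mechanics, Rep.\ Math.\ Phys.\ 42 (1998) 135--164.

\bibitem{Mont} R.\ Montgomery, \emph{A Tour of Subriemannian Geometries, Their Geodesics and Applications}, American Mathematical Society, 2002.

\bibitem{PMM} G.E.\ Prince, T.\ Mestdag and D.\ Mart\'in de Diego, Variational inverse problems for second order ODEs with and without constraints, arXiv:2606.05550.

\end{thebibliography}

\end{document}
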